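\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fout}{\operatorname{out}}
\newcommand{\fin}{\operatorname{in}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Try}{\textsc{Try}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fully-dynamic $\alpha+1$ Arboricity Decompositions and Out-orientations\\ in Polylogarithmic Worst-case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic arboricity decomposition problem, the edges of a graph must be kept partitioned into few forests while edges are inserted and deleted. We give a deterministic algorithm that explicitly maintains at most $\lceil(1+\eps)\alpha\rceil$ forests, where $\alpha$ is the current arboricity, in $\poly(\log n,\eps^{-1})$ worst-case time per update. In particular, it uses at most $\alpha+1$ forests whenever $\alpha\le 1/\eps$. The same bounds hold for out-degree orientations, which answers a question of Christiansen and Rotenberg. Previously, $\alpha+2$ forests could be maintained in amortised $\poly(\log n,\alpha)$ time, and $\alpha+1$ forests in $\tilde O(n^{3/4})$ time for polylogarithmic $\alpha$.

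Neither the extra forest nor the polynomial dependence on $\eps^{-1}$ can be avoided. Maintaining $\alpha$ forests requires $\Omega(\sqrt n)$ changes per update already for $\alpha\le2$, and maintaining $\lceil(1+\eps)\alpha\rceil$ forests requires $\Omega(1/\eps)$ changes per update.
\end{abstract}

\section{Introduction}

The \emph{arboricity} $\alpha$ of a graph is the least number of forests into which its edges can be partitioned. Such a partition, called an \emph{arboricity decomposition}, is a convenient witness of sparsity: it yields an orientation of low out-degree, a compact adjacency structure and a proper vertex colouring. We ask how close to $\alpha$ one can stay when an $n$-vertex graph undergoes edge insertions and deletions and each update has to be handled in polylogarithmic time. Our solutions are \emph{explicit}: every edge stores the index of its forest, or its direction.

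\subparagraph{Dynamic arboricity decompositions:}
Christiansen and Rotenberg~\cite{CR} were the first to get below $2\alpha$ with polylogarithmic update time. Given a bound $\alpha_{\max}$ on the arboricity, they maintain $\lfloor(1+\eps)\alpha\rfloor+2$ forests in amortised time $\poly(\log n,\alpha_{\max},\eps^{-1})$. They also maintain an orientation with out-degree $\lfloor(1+\eps)\alpha\rfloor+2$, and they ask whether out-degree $\alpha+1$ is attainable. Christiansen, Holm, Rotenberg and Thomassen~\cite{CHRT} reached $\alpha_{\max}+1$ for both problems, but with update time polynomial in $n$. Chekuri et al.~\cite{Chekuri} made the update time for out-degree $(1+\eps)\alpha+2$ polylogarithmic for every $\alpha$, and obtained $O(\alpha)$ forests in polylogarithmic worst-case time.

We save the last forest that can be saved. At the same time we remove the amortisation, the need to know $\alpha_{\max}$, and the dependence of the update time on the arboricity.

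\subsection{Results}

All dynamic graphs are initially empty, and they are simple unless stated otherwise. Let
\[
\alpha_f=\max_{S\subseteq V,\ |S|\ge2}\frac{|E(S)|}{|S|-1}
\qquad\text{and}\qquad
\rho=\max_{\emptyset\ne S\subseteq V}\frac{|E(S)|}{|S|}
\]
be the current \emph{fractional arboricity} and \emph{maximum density}. Then $\rho\le\alpha_f$, and $\alpha=\lceil\alpha_f\rceil$ by the theorem of Nash-Williams~\cite{NW}.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$ there is a deterministic fully-dynamic algorithm with worst-case update time $\poly(\log n,\eps^{-1})$ that explicitly maintains
\begin{enumerate}
\item a partition of the edges into at most $\lceil(1+\eps)\alpha_f\rceil$ forests, and
\item an orientation with maximum out-degree at most $\lceil(1+\eps)\rho\rceil$.
\end{enumerate}
Both quantities are at most $\lfloor(1+\eps)\alpha\rfloor+1$, and at most $\alpha+1$ whenever $\alpha\le1/\eps$.
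\end{theorem}

Thus we get $\alpha+1$ forests in polylogarithmic worst-case time as long as $\alpha$ is polylogarithmic. The next theorem shows that the form of Theorem~\ref{thm:main} is best possible. An edge is \emph{moved} when its forest or its direction changes.

\begin{theorem}\label{thm:lower}
The following hold even if the update sequence is known in advance.
\begin{enumerate}
\item Maintaining $\alpha$ forests requires $\Omega(\sqrt n)$ amortised moves per update, even if $\alpha\le2$.
\item For sufficiently small $\eps$ and $n\ge\eps^{-3}$, maintaining $\lceil(1+\eps)\alpha\rceil$ forests, or an orientation with this out-degree, requires $\Omega(1/\eps)$ amortised moves per update, even if $\alpha\le1/\eps$.
\end{enumerate}
\end{theorem}

The polynomial in Theorem~\ref{thm:main} has large degree, and we have not tried to optimise it. With amortisation and a known bound on the arboricity, a much simpler algorithm is also much faster.

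\begin{theorem}\label{thm:amortised}
Let $0<\eps\le1$, and suppose that a dynamic loopless multigraph always satisfies $(1+\eps)\alpha_f\le k$ for a given integer $k$. Then a partition into $k$ forests can be maintained deterministically in amortised time $O(\eps^{-2}k\log^2(kn))$. In particular, $\alpha_{\max}+1$ forests of a simple graph can be maintained in amortised time $O(\alpha_{\max}^3\log^2n)$.
\end{theorem}

Finally, Theorem~\ref{thm:main} halves the number of colours in the implicit colouring of~\cite{CR} and makes its update time worst-case. For planar graphs this gives $16$ colours.

\begin{corollary}\label{cor:colour}
An implicit proper colouring with $2^{\alpha+1}$ colours can be maintained deterministically with $\poly(\log n)$ worst-case update time and $O(\alpha\log n)$ query time.
\end{corollary}

\subparagraph{Paper outline}
When there are a few more forests than necessary, a new edge can be inserted along a short augmenting path. The difficulty is to find this path without exploring a large part of the graph. Section~\ref{sec:prelim} does so in amortised time and proves Theorem~\ref{thm:amortised}. Section~\ref{sec:balance} builds a layered, locally balanced flow that can be updated in worst-case time and that points the way to the end of such a path. The flow is made of pseudoforests rather than forests, so we never need to solve dynamic connectivity in a general graph. Section~\ref{sec:forests} extracts augmenting paths from the flow and proves Theorem~\ref{thm:main}. Sections~\ref{sec:lower} and~\ref{sec:colour} prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:colour}.

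\subsection{Related Work}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
Reference & Forests & Out-degree & Update time\\ \hline
\cite{Banerjee} & $\alpha$ & & $\tilde O(|E|)$\\
\cite{CR} & $\lfloor(1+\eps)\alpha\rfloor+2$ & & $\poly(\log n,\alpha_{\max},\eps^{-1})$ am.\\
\cite{CR} & & $(1+\eps)\alpha+2$ & $O(\eps^{-6}\alpha^2\log^3n)$ w.c.\\
\cite{CHRT} & $\alpha_{\max}+1$ & & $\tilde O(n^{3/4})$\\
\cite{CHRT} & & $\alpha_{\max}+1$ & $\tilde O(n^{5/7})$\\
\cite{Chekuri} & $O(\alpha)$ & & $O(\log^3n\log\alpha)$ w.c.\\
\cite{Chekuri} & & $(1+\eps)\alpha+2$ & $O(\eps^{-6}\log^3n\log\alpha)$ w.c.\\ \hline
New (Thm.~\ref{thm:amortised}) & $\alpha_{\max}+1$ & & $O(\alpha_{\max}^3\log^2n)$ am.\\
New (Thm.~\ref{thm:main}) & $\lceil(1+\eps)\alpha_f\rceil$ & $\lceil(1+\eps)\rho\rceil$ & $\poly(\log n,\eps^{-1})$ w.c.
\end{tabular}
\caption{Dynamic decompositions and orientations, with amortised (am.) and worst-case (w.c.) bounds. The bounds from~\cite{CHRT} are for polylogarithmic $\alpha_{\max}$.}
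\label{tab}
\end{table}

\subparagraph{Bounded out-degree orientations:}
Table~\ref{tab} lists the closest earlier results. The orientation problem goes back to Brodal and Fagerberg~\cite{BF}, who also showed that out-degree $\alpha$ needs linear update time. Recent work lowers the amortised time for out-degree $O(\alpha)$, see~\cite{HW}. Kopelowitz et al.~\cite{KKPS} obtained worst-case bounds by keeping the loads of adjacent vertices balanced and repairing the balance along monotone chains. Sawlani and Wang~\cite{SW} applied this idea to many parallel copies of each edge. Lemma~\ref{lem:maintain} carries their idea over to bases of matroids.

\subparagraph{Arboricity decompositions:}
Augmenting paths for matroid partition are due to Edmonds~\cite{Edmonds}. That slack makes these paths short underlies the distributed algorithms of Harris, Su and Vu~\cite{HSV} and the static near-linear approximation of Quanrud~\cite{Quanrud}, who builds on the push-relabel algorithm of Frank and Mikl\'os~\cite{FM}. Our warm-up uses their levels, and adds a way to handle deletions. Dynamic packings of trees and of matroid bases have been used to approximate the \emph{value} $\alpha_f$~\cite{dVC,dVG,AK}. These packings are fractional and do not give a partition.

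\subparagraph{Dynamic colouring:}
Implicit colourings were introduced by Henzinger, Neumann and Wiese~\cite{HNW}. It is now known how to maintain $O(\alpha^2)$ colours deterministically~\cite{CNR} and $O(\alpha)$ colours with randomisation~\cite{GG}, so Corollary~\ref{cor:colour} is of interest only for small $\alpha$.

\section{Preliminaries \& Warm-up}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For an edge set $X$, let $V(X)$ be its set of endpoints and let $\rk(X)$ be the size of a largest forest in $X$. Then $\alpha_f=\max_X|X|/\rk(X)$ and $\rho=\max_X|X|/|V(X)|$, taken over non-empty $X\subseteq E$. In a simple graph
\begin{equation}\label{eq:half}
\alpha_f\le\rho+\tfrac12,\qquad\text{because}\qquad \frac{|E(S)|}{|S|-1}=\frac{|E(S)|}{|S|}+\frac{|E(S)|}{|S|(|S|-1)}.
\end{equation}

We store dynamic forests in top trees~\cite{toptrees}. In $O(\log n)$ worst-case time they support links, cuts, connectivity and distance queries, and they can find the $d$-th vertex of a path, an edge of extreme weight on a path, and a vertex of extreme weight in a tree. Vertices are kept in search trees and allocated on first use, so empty structures are cheap to create.

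\subparagraph{Pseudoforests}
A \emph{pseudoforest} is a multigraph in which each component has at most one cycle. Loops and pairs of parallel edges count as cycles. The pseudoforests of a multigraph are the independent sets of its \emph{bicircular matroid}. The rank of an edge set $X$ in this matroid is $|V(X)|$ minus the number of acyclic components of $(V(X),X)$. Given a basis $A$ of a matroid, we call $a\notin A$ and $b\in A$ \emph{exchangeable} if $A-b+a$ is a basis, that is, if $b$ lies on the circuit in $A+a$. A basis has minimum weight if and only if no exchange lowers its weight.

The following is essentially the pseudoforest data structure of Arkhipov and Kolmogorov~\cite{AK}.

\begin{lemma}\label{lem:pseudo}
In a dynamic edge-weighted multigraph with $n$ vertices and $m$ edges, a basis $A$ of the bicircular matroid can be stored so that the following take $O(\log(n+m))$ worst-case time: changing a weight, adding or removing an element, testing whether $A+a$ is independent, finding the heaviest $b$ exchangeable with a given $a\notin A$, and finding the lightest $a$ exchangeable with a given $b\in A$.
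\end{lemma}
\begin{proof}
Store each component of $A$ as a top tree and at most one extra edge. The set $A+a$ is independent exactly when $a$ has an end in an acyclic component. Otherwise, its circuit consists of the two non-tree edges of the component of $A+a$ containing $a$, and the smallest subtree connecting their ends. This is a union of $O(1)$ stored paths and $O(1)$ further edges.

The elements exchangeable with $b$ are the non-basis elements with an end in an acyclic component of $A-b$. Since $A$ is a basis, such a component contains an end of $b$. Each vertex keeps its incident non-basis elements in a heap, and uses the smallest key as its weight in the top tree.
\end{proof}

\subparagraph{Amortised maintenance of $k$ forests}
As a warm-up, we show how slack can be exploited when amortisation is allowed. The later sections do not depend on this proof.

\begin{proof}[Proof of Theorem~\ref{thm:amortised}]
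We keep forests $F_1,\dots,F_k$. A deleted edge may stay in its forest for a while as a \emph{ghost}; all other edges are \emph{real}. Each edge has an integer level $\ell(e)\ge0$, and a ghost is discarded as soon as its level is $0$. Let $m_j$ and $g_j$ be the numbers of real edges and of ghosts with level at least $j$. We maintain two properties.
\begin{enumerate}
\item[(a)] If $e$ is real and $\ell(e)\ge2$, then every $F_i$ has a path between the ends of $e$ whose edges have level at least $\ell(e)-1$.
\item[(b)] For all $j\ge1$ we have $g_j\le(\eps/2)m_j$.
\end{enumerate}

An inserted edge gets level $0$ and becomes \emph{pending}. While there is a pending edge $e$, we do the following. If some forest does not connect the ends of $e$, we add $e$ to it and stop. Otherwise, let $f$ be an edge of least level on the $k$ paths between the ends of $e$. If $\ell(f)\ge\ell(e)$, we raise $\ell(e)$ by one. If $\ell(f)<\ell(e)$, we replace $f$ by $e$ in its forest; then $f$ is discarded if it is a ghost, and becomes pending if it is real. A path through $f$ can be rerouted along the rest of the cycle, where all levels are at least $\ell(f)$. So (a) is preserved, and (b) clearly is too.

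A deleted edge becomes a ghost. Then, while (b) fails for some $j$, we lower by one the level of every edge of level at least $j$. This preserves (a), and so does discarding ghosts of level $0$.

Let $j\ge1$ and let $X$ be the set of real edges of level at least $j+1$. By (a), each forest has at least $\rk(X)$ edges of level at least $j$. Hence, at any time during an insertion,
\[
(1+\eps)m_{j+1}\le k\rk(X)\le m_j+g_j\le(1+\eps/2)m_j .
\]
So all levels are bounded by some $\Lambda=O(\eps^{-1}\log(kn))$.

A ghost is lowered at most $\Lambda$ times, and a lowering step affects $m_j+g_j\le(1+2/\eps)g_j$ edges. The total decrease in levels is therefore $O(\Lambda/\eps)$ per update, and hence so is the number of raises. The level of the pending edge starts at $0$ and falls with each replacement, so there are no more replacements than raises. Each step costs $O(k\log n)$ time. Testing (b) costs $O(\Lambda)$ per test with counters for each level, which is $O(\Lambda^2)$ per update. This gives the stated bound. For the last claim, take $k=\alpha_{\max}+1$ and $\eps=1/\alpha_{\max}$.
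\end{proof}

\subparagraph{Two modes}
We treat both parts of Theorem~\ref{thm:main} together. Every edge has a positive integer \emph{index}, and $F_i$ is the set of edges of index $i$.
\begin{itemize}
\item In \emph{forest mode}, each $F_i$ is a forest. We put $\mu(X)=\rk(X)$ and $\beta=\alpha_f$.
\item In \emph{orientation mode}, the edges are directed, and the edges of each $F_i$ have distinct tails. We put $\mu(X)=|V(X)|$ and $\beta=\rho$.
\end{itemize}
In both modes the aim is to keep all indices at most $\lceil(1+\eps)\beta\rceil$. For $k\ge1$, define the \emph{excess}
\[
x_k=\max_{X\subseteq E}\Bigl(|X|-\frac{k\,\mu(X)}{1+\eps}\Bigr)\ \ge 0 .
\]
An insertion or a deletion changes $x_k$ by at most one, and $x_k=0$ if and only if $(1+\eps)\beta\le k$.

Until Section~\ref{sec:large}, $G$ is a loopless multigraph that always satisfies $(1+\eps)\beta\le K$ for a given integer $K$. In particular, $|E|\le Kn$. In this setting, \emph{polynomial} means $\poly(K,\eps^{-1},\log n)$.

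\section{Dynamic Maintenance of Balanced Pseudoforests}\label{sec:balance}

Fix $k\in[K]$; we do not assume that $x_k=0$. This section describes a structure that observes $F_1,\dots,F_k$ but never changes them. Let
\[
\eta=\eps/8,\qquad L=\lceil\log_{1+\eta}(Kn)\rceil,\qquad \gamma=\lceil 2L^4/\eta\rceil .
\]

For $i\in[k]$, let $H_i$ be the following multigraph on $V$. For every $e\in E$ it has an edge $e^+$ with the same ends as $e$. For every $f\in F_i$ it also has an edge $f^-$, which has the same ends as $f$ in forest mode, and is a loop at the tail of $f$ in orientation mode. We write $X^+$ and $X^-$ for the corresponding sets of edges. In both modes $F_i^-$ is a pseudoforest.

For each \emph{layer} $t\in[L]$, each $i\in[k]$ and each $c\in[\gamma]$, we take a copy of the bicircular matroid of $H_i$ and keep a basis $A_{t,i,c}$ of it. So each layer has $k\gamma$ copies. A \emph{node} is a pair $(e,t)$ with $e\in E$ and $0\le t\le L$. In a copy of layer $t$, the element $e^+$ is \emph{owned} by the node $(e,t)$, and the element $f^-$ is owned by $(f,t-1)$. Define
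\begin{align*}
\fout(e,t)&=\text{the number of copies of layer $t$ in which $e^+$ is in the basis},\\
\fin(e,t)&=\text{the number of copies of layer $t+1$ in which $e^-$ exists and is not in the basis},\\
s(e,t)&=\fout(e,t)-\fin(e,t).
\end{align*}
In particular, $\fout(e,0)=\fin(e,L)=0$. We call $s$ the \emph{surplus}, and the surplus of an element is that of its owner. One may think of a basis as a trial version of $F_i$, in which some edges have been brought in and others pushed out. It carries flow from the former, in layer $t$, to the latter, in layer $t-1$.

\begin{definition}
The bases are \emph{balanced} if $s(b)\le s(a)+1$ whenever $a\notin A$ and $b\in A$ are exchangeable for one of the bases $A$. A node $(e,t)$ is \emph{good} if $s(e,t)>t$. An edge $e$ is \emph{bad} if $(e,L)$ is not good, and $\Bad$ is the set of bad edges.
\end{definition}

A good node has $\fout>\fin\ge0$, and no node $(e,0)$ is good. Looking at fundamental circuits, we get the following.

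\begin{observation}\label{obs:span}
If the bases are balanced, then in every copy an element of surplus at most $\theta$ is spanned by the basis elements of surplus at most $\theta+1$. In particular, if $(f,t-1)$ is not good, then in a copy of layer $t$ the element $f^-$ is spanned by basis elements none of which is an $e^+$ with $(e,t)$ good.
\end{observation}

\subsection{Implementing updates}

\begin{lemma}\label{lem:maintain}
When an edge is inserted, deleted or moved, balance can be restored in polynomial worst-case time. In doing so, the surplus of $O(kL\gamma)$ nodes changes.
\end{lemma}
\begin{proof}
Each node $z$ stores a value $\sigma(z)$, which equals $s(z)$ between operations and is $0$ for a new node. We store each basis as in Lemma~\ref{lem:pseudo}, with weights $\sigma$, and keep the bases balanced with respect to $\sigma$ at all times. Equivalently, each basis $A$ has minimum weight for the function $w_A=\sigma-\mathbf 1_A$. We use the following fact: \emph{if a basis $A'$ has minimum weight for $w_A$, then it has minimum weight for $w_{A'}$.} Indeed, passing from $w_A$ to $w_{A'}$ only lowers weights inside $A'$ and raises weights outside $A'$.

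The operation deletes and inserts $O(kL\gamma)$ elements in total. We do this one element at a time, deletions first. After each such step, a minimum basis for $w_A$ is obtained from $A$ by at most one removal and one addition, which Lemma~\ref{lem:pseudo} finds. By the fact above, balance with respect to $\sigma$ is preserved. We discard the nodes of a deleted edge. Now the \emph{discrepancy} $\sum_z|s(z)-\sigma(z)|$ is $O(kL\gamma)$, and we show how to decrease it.

Suppose $s(z)<\sigma(z)$. If lowering $\sigma(z)$ by one preserves balance, we do so, and the discrepancy decreases. Otherwise, $z$ owns an element $a$ outside some basis $A$ that is exchangeable with an element $b$ with $\sigma(b)=\sigma(a)+1$. Then $w_A(a)=w_A(b)$, so replacing $A$ by $A-b+a$ preserves balance. This raises $s(z)$ by one, and lowers $s(z')$ by one, where $z'$ owns $b$. Either the discrepancy has decreased, or it is unchanged and $s(z')<\sigma(z')$. In the latter case we continue with $z'$, noting that $\sigma(z')=\sigma(z)+1$.

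The case $s(z)>\sigma(z)$ is symmetric. If $\sigma(z)$ cannot be raised, then $z$ owns a basis element $b$ exchangeable with an element $a$ with $\sigma(a)=\sigma(b)-1$. We exchange them and, if necessary, continue with the owner of $a$.

Stored values only move towards true values, so they lie in $[-\gamma,k\gamma]$. As $\sigma$ is strictly monotone along a chain of exchanges, the chain has $O(k\gamma)$ steps. Each step makes one query in each of the $O(k\gamma)$ copies in which the current node owns an element. Each chain decreases the discrepancy and changes at most one stored value, so there are $O(kL\gamma)$ chains, and the lemma follows.
\end{proof}

\subsection{Few edges are bad}

From now on the bases are balanced. For $\theta\ge0$, let
\[
S_t(\theta)=\{e\in E: s(e,t)\le\theta\}\qquad\text{and}\qquad \Phi_t(\theta)=\sum_{e\in S_t(\theta)}\fout(e,t).
\]
We first show that nodes of small surplus send little flow.

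\begin{lemma}\label{lem:flow}
For $t\in[L]$ and $\theta\ge0$, we have $\Phi_t(\theta)\le\sum_{u=t}^{L}(\theta+u-t)\,|S_u(\theta+u-t)|$.
\end{lemma}
\begin{proof}
Let $t<L$, and let $A$ be a basis of layer $t+1$. Split the elements of $A$ of surplus at most $\theta+1$ into the set $A^+$ of those of the form $e^+$ and the set $A^-$ of those of the form $f^-$. Let $J$ be the set of elements $f^-\notin A$ with $f\in S_t(\theta)$. The set $J\cup A^-\subseteq F_i^-$ is independent, and it is spanned by $A^+\cup A^-$ by Observation~\ref{obs:span}. Thus $|J|\le|A^+|$. Summing over the copies of layer $t+1$ gives $\sum_{f\in S_t(\theta)}\fin(f,t)\le\Phi_{t+1}(\theta+1)$. Since $\fout=s+\fin$,
\[
\Phi_t(\theta)\le\theta|S_t(\theta)|+\Phi_{t+1}(\theta+1).
\]
Also $\Phi_L(\theta)\le\theta|S_L(\theta)|$. The lemma follows by downward induction on $t$.
\end{proof}

\begin{lemma}\label{lem:bad}
$|\Bad|\le4x_k/\eps$.
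\end{lemma}
\begin{proof}
Assume $\Bad\ne\emptyset$. For $0\le p\le L$, put $\theta_p=(p+1)L$ and $X_p=\bigcup_{t=L-p}^{L}S_t(\theta_p)$. Then $\Bad=X_0\subseteq X_1\subseteq\dots\subseteq X_L$. As $(1+\eta)^L\ge|E|$, there is a $p<L$ with $|X_{p+1}|\le(1+\eta)|X_p|$. Write $X=X_p$ and $Y=X_{p+1}$. With $r_i$ the rank function of the bicircular matroid of $H_i$, let
\[
d_i=r_i\bigl(X^+\cup(F_i\cap Y)^-\bigr)-|F_i\cap Y| .
\]

We first bound $\sum_id_i$ from above. Fix $i$ and $c$. Every $e\in X$ belongs to $S_t(\theta_p)$ for some $t\ge L-p\ge1$. By Observation~\ref{obs:span}, $e^+$ is spanned by the elements of $A_{t,i,c}$ of surplus at most $\theta_p+1$. Those of the form $f^-$ have $f\in F_i\cap S_{t-1}(\theta_p+1)\subseteq F_i\cap Y$. Hence
\[
d_i\le\sum_{t=L-p}^{L}\bigl|A_{t,i,c}\cap S_t(\theta_p+1)^+\bigr| .
\]
Summing over $i$ and averaging over $c$ gives $\sum_id_i\le\gamma^{-1}\sum_{t=L-p}^L\Phi_t(\theta_p+1)$. When Lemma~\ref{lem:flow} is applied to these terms, every threshold that occurs is at most $\theta_p+L=\theta_{p+1}\le2L^2$, and every set that occurs is contained in $Y$. Therefore
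\[
\sum_{i=1}^kd_i\le\frac{L\cdot L\cdot2L^2}{\gamma}\,|Y|\le\eta|Y| .
\]

Next we claim that $2d_i\ge\mu(X)-|F_i\cap Y|$. In forest mode this holds because $d_i\ge0$ and $r_i(X^+)\ge\rk(X)$. In orientation mode, let $U$ be the set of vertices of $V(X)$ that carry no loop of $(F_i\cap Y)^-$. Then $d_i$ is $|U|$ minus the number of acyclic components of $X^+\cup(F_i\cap Y)^-$. Each such component lies in $U$ and has at least two vertices. So $2d_i\ge|U|\ge|V(X)|-|F_i\cap Y|$, as claimed.

The sets $F_i$ are disjoint, so the two bounds give
\[
k\mu(X)\le(1+2\eta)|Y|\le(1+2\eta)(1+\eta)|X|\le(1+\eps/2)|X| .
\]
Thus $x_k\ge|X|\bigl(1-\frac{1+\eps/2}{1+\eps}\bigr)\ge\frac\eps4|X|\ge\frac\eps4|\Bad|$.
\end{proof}

\section{Forests and Orientations}\label{sec:forests}

An edge is \emph{$k$-overflowing} if its index exceeds $k$, and $o_k$ denotes the number of such edges. A \emph{$k$-augmentation} of a $k$-overflowing edge $e$ moves $e$ and some edges of $F_1\cup\dots\cup F_k$, so that afterwards they all have index at most $k$ and the requirement of the mode still holds. We also require that one of $F_1,\dots,F_k$ grows by one edge and that the others keep their sizes. Thus:

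\begin{observation}\label{obs:mono}
A $k$-augmentation decreases $o_k$ by one, and does not increase $o_j$ for any $j$.
\end{observation}

\subsection{Locating augmenting paths}

We keep $k$ fixed and use the structure of Section~\ref{sec:balance}.

\begin{lemma}\label{lem:try}
There is a procedure $\Try(e)$ that takes a $k$-overflowing edge $e$, runs in polynomial worst-case time, and either finds a $k$-augmentation of $e$ with polynomially many moves, or fails and changes nothing. If it fails in orientation mode, then $e$ is bad. If it fails in forest mode, then there is a set $R\subseteq E$ containing $e$ such that, for every $i\in[k]$, the ends of each edge of $R$ are connected in $(R\cap F_i)\cup\Bad$.
\end{lemma}

\begin{proof}[Proof in orientation mode]
If $e$ is bad, we fail. Otherwise we start a walk at the good node $(e,L)$. At a good node $(g,t)$ we have $\fout(g,t)>0$, so $g^+$ lies in some basis $A_{t,i,c}$. If an end of $g$ is not the tail of an edge of $F_i$, we stop. Otherwise $g^+$ is spanned by two loops $f_1^-$ and $f_2^-$ at its ends. If neither $(f_1,t-1)$ nor $(f_2,t-1)$ were good, then by Observation~\ref{obs:span} the element $g^+$ would be spanned by $A_{t,i,c}-g^+$, which is impossible. So we continue to a good node $(f_j,t-1)$. No node $(f,0)$ is good, so the walk stops.

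After removing the parts of the walk between repeated edges, we have distinct edges $e=e_0,\dots,e_p$ such that the tail of $e_{q+1}$ is an end of $e_q$. Each $e_q$ with $q<p$ takes over the tail and the index of $e_{q+1}$, and $e_p$ takes the unused pair of tail and index at which the walk stopped.
\end{proof}

In forest mode a single walk is not enough, since an edge may enter a pseudoforest by closing a cycle. However, within a connected region this can absorb only one unit of flow per copy. We will therefore follow many units of flow at once.

\begin{lemma}\label{lem:loss}
In forest mode, let $T$ be a subtree of $F_i$ and let $A=A_{t,i,c}$. Let $I$ be a set of edges $g$ with both ends in $T$ such that $g^+\in A$ and $(g,t)$ is good. Then there are at least $|I|-1$ edges $f\in T$ such that $f^-\notin A$ and $(f,t-1)$ is good.
\end{lemma}
\begin{proof}
Let $J$ be the set of these edges $f$, and let $A_0=A\setminus I^+$. By Observation~\ref{obs:span}, $A_0\cup J^-$ spans $T^-$. The set $T^-\cup I^+$ has rank at most $|V(T)|=r_i(T^-)+1$. By submodularity, adding $I^+$ to $A_0\cup J^-$ raises the rank by at most one. Hence $|A_0|+|I|=r_i(A)\le|A_0|+|J|+1$.
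\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:try} in forest mode]
For each $i\in[k]$ and $0\le t\le L$, we keep $F_i$ in top trees in which $f$ is marked if $(f,t)$ is good. This adds polynomial overhead to Lemma~\ref{lem:maintain}. It lets us list marked edges on a path in $O(\log n)$ time each.

\emph{The search.} If $e$ is bad, we fail, and $R=\{e\}$ is as required. Otherwise we grow a vertex set $Z$, which initially consists of the ends of $e$, in rounds. Before each round we test, for every $i\in[k]$, whether $Z$ lies in a single tree of $F_i$. If some test fails, the search \emph{succeeds} and stops. Otherwise, let $T_i$ be the smallest subtree of $F_i$ containing $Z$; it is a union of fewer than $|Z|$ paths. The round then selects some edges of $T_1\cup\dots\cup T_k$ and adds their ends to $Z$. Put $N=kL\gamma+1$.

In the first phase we start from $R=\{e\}$. While $|R|<N$, a round selects one edge of $T_1\cup\dots\cup T_k$ that is neither bad nor in $R$, and adds it to $R$. If there is no such edge, we fail. In that case $T_i\subseteq(R\cap F_i)\cup\Bad$ for every $i$, so $R$ is as required.

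In the second phase we start from $R_L=R$. For $t=L,\dots,1$, a round selects a set $R_{t-1}$ consisting of $N$ edges $f\in T_1\cup\dots\cup T_k$ with $(f,t-1)$ good, or of all such edges if there are fewer than $N$. We claim that every set $R_t$ that is constructed satisfies
\begin{equation}\label{eq:mass}
\sum_{g\in R_t}\fout(g,t)>tk\gamma .
\end{equation}
Good nodes have $\fout\ge1$, so this holds whenever $|R_t|=N$, and in particular for $t=L$. Suppose it holds for $t$, and that $|R_{t-1}|<N$. Apply Lemma~\ref{lem:loss} to each of the $k\gamma$ bases $A$ of layer $t$, with $T=T_i$ and $I=\{g\in R_t:g^+\in A\}$. Summing, we get
\[
\sum_{f\in R_{t-1}}\fout(f,t-1)\ \ge\sum_{f\in R_{t-1}}\fin(f,t-1)\ \ge\sum_{g\in R_t}\fout(g,t)-k\gamma\ >\ (t-1)k\gamma .
\]
This proves the claim. As \eqref{eq:mass} is false for $t=0$, the search succeeds before $R_0$ is constructed. There are at most $N+L$ rounds and $|Z|\le2N(L+1)$, so the search takes polynomial time.

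\emph{Recovering a path.} Call an edge \emph{free} if it joins two different trees of some $F_i$ with $i\in[k]$. The \emph{exchange graph} has an arc $g\to f$ if, for some $i\in[k]$, we have $g\notin F_i$ and $f$ lies on the path in $F_i$ between the ends of $g$. A \emph{side} is the vertex set of a tree of some $F_i$ or of some $F_i-f$. Membership in a side can be tested in $O(\log n)$ time. A side \emph{splits} a set if it contains some but not all of its vertices.

Let $Z_j$ be the set $Z$ after $j$ rounds. We show by induction that, given a side $W$ that splits $Z_j$, we can find a walk with at most $j$ arcs in the exchange graph, from $e$ to an edge that is free or has exactly one end in $W$. For $j=0$, the edge $e$ itself will do. If $W$ splits $Z_{j-1}$, we use induction directly. Otherwise, $W$ separates a vertex $y\in Z_j\setminus Z_{j-1}$ from a vertex $z\in Z_{j-1}$. Both lie in one of the trees $T_i$ of round $j$. By binary search on the path from $y$ to $z$ in $T_i$, we find an edge $f\in T_i$ with exactly one end in $W$. Let $W'$ be a tree of $F_i-f$ containing an end of $f$. By the minimality of $T_i$, the side $W'$ splits $Z_{j-1}$. Induction gives a walk from $e$ to an edge $g$ that is free or has exactly one end in $W'$. If $g$ is free, we are done. If not, then the path in $F_i$ between the ends of $g$ contains $f$. So $g=f$, or we can append the arc $g\to f$. This completes the induction.

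When the search succeeds, a tree of some $F_i$ splits $Z$, and any edge with exactly one end in that tree is free. So we obtain a walk from $e$ to a free edge in polynomial time.

\emph{Augmenting.} This step is classical~\cite{Edmonds}. In the subgraph of the exchange graph induced by the walk, compute a shortest path $e=e_0,\dots,e_p$ to a free edge. Add $e_p$ to a forest in which it joins two trees. Then, for $q=p-1,\dots,0$, replace $e_{q+1}$ by $e_q$ in the forest that originally contained $e_{q+1}$. Since the path is shortest, the original path between the ends of $e_q$ in this forest contains none of $e_{q+2},\dots,e_p$. It is therefore still intact, and the replacement yields a forest. Finally, remove $e$ from its old forest. This is a $k$-augmentation with at most $N+L+1$ moves.
\end{proof}

\subsection{Scheduling augmentations}

When $x_k>0$, the procedure may fail, and we cannot afford to retry all overflowing edges after each update. We show that it is enough to try them in round-robin order. We regard a reinserted edge as a new edge. Say that an edge is \emph{disturbed} in a time interval if during this interval it is inserted, deleted or moved, or it enters or leaves $\Bad$. Put $C_0=\lceil5K/\eps\rceil$.

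\begin{lemma}\label{lem:fail}
Let $D$ be the set of edges disturbed in some interval. Let $O$ be a set of edges that are $k$-overflowing at the end of the interval, and on each of which $\Try$ failed at some time in the interval. Then $|O|\le C_0x_k+K|D|$, where $x_k$ is the excess at the end of the interval.
\end{lemma}
\begin{proof}
Let $\Bad$ and $F_i$ refer to the end of the interval. In orientation mode $O\subseteq\Bad\cup D$, and Lemma~\ref{lem:bad} suffices.

In forest mode, take one set $R$ from Lemma~\ref{lem:try} for each edge of $O$, and let $R^*$ consist of the edges of these sets that are still present. An edge that was in $F_i$ at the time of a failure is now in $F_i\cup D$, and an edge that was bad is now in $\Bad\cup D$. So, for every $i\in[k]$, the ends of each edge of $R^*$ are connected in $(R^*\cap F_i)\cup\Bad\cup D$. Hence $\rk(R^*)\le|R^*\cap F_i|+|\Bad|+|D|$. We sum over $i$ and use that $O\subseteq R^*$ is disjoint from $F_1,\dots,F_k$. This gives
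\[
|O|\le|R^*|-k\rk(R^*)+k|\Bad|+k|D|\le x_k+4kx_k/\eps+k|D|\le C_0x_k+K|D| . \qedhere
\]
\end{proof}

\subparagraph{The algorithm}
For every $k\in[K]$ we keep the structure of Section~\ref{sec:balance}, and a queue of the $k$-overflowing edges. An edge joins the back of the queue when it becomes $k$-overflowing, and it is removed when it ceases to be so. After each change to the graph and each augmentation, all $K$ structures are updated by Lemma~\ref{lem:maintain}.

A \emph{$k$-scan} repeats the following up to $Q$ times, where $Q$ is chosen below. It calls $\Try$ on the front edge of the $k$-th queue. If the call fails, the edge is sent to the back. If the call finds an augmentation, this is performed, and the scan ends and is called \emph{successful}. A scan of an empty queue does nothing and is unsuccessful.

Put $C=2C_0$. An update is processed as follows.
\begin{enumerate}
\item A deleted edge is removed. An inserted edge gets index $K+1$ and, in orientation mode, an arbitrary direction.
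\item For each $k\in[K]$, we run $C+2$ consecutive $k$-scans.
\end{enumerate}

An update performs at most $K(C+2)$ augmentations, whatever the value of $Q$. By Lemmas~\ref{lem:maintain} and~\ref{lem:try}, there is therefore a polynomial bound $P\ge1$, \emph{independent of $Q$}, on the number of edges that one update disturbs, for each $k$. We set $Q=16KP$.

\begin{invariant}\label{inv}
After every update, $o_k\le Cx_k$ for all $k\in[K]$.
\end{invariant}

Since $x_K=0$, the invariant implies that $F_{K+1}$ is empty before each update, so step~1 respects the requirement of the mode.

\begin{proof}[Proof of Invariant~\ref{inv}]
Consider the first update after which the invariant fails for some $k$. Let $o$ and $x$ be the values of $o_k$ and $x_k$ after this update, so that $o>Cx$. We may imagine that the sequence is preceded by arbitrarily many idle updates of the empty graph.

Consider the last $d\ge1$ updates, including the present one, and let $u$ be the number of successful $k$-scans in them. Before these updates we had $o_k\le Cx_k\le C(x+d)$. By Observation~\ref{obs:mono},
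\[
Cx<o\le C(x+d)+d-u .
\]
Thus $u<(C+1)d$, and \emph{the last $d$ updates contain at least $d$ unsuccessful $k$-scans}. Moreover, at most $dP$ edges are disturbed in these updates, so throughout them the queue has length at most $o+dP$.

First take $d=1$. During the unsuccessful scan, the queue has length between $o$ and $o+P$, and the excess is $x$. If $o+P\le Q$, then this scan fails on every edge of the queue while nothing is disturbed. Lemma~\ref{lem:fail} then gives $o\le C_0x$, a contradiction. Hence $o>Q-P\ge Q/2$.

Now take $d=\lceil2o/Q\rceil$, so that $d\le4o/Q$. At the start of the last $d$ updates, the queue has length at most $o+dP\le dQ$. An undisturbed edge that is $k$-overflowing at the end stays in the queue throughout. So at least $dQ$ calls to $\Try$ are made on this queue, and each of them advances the edge until it is tried itself. That call fails, since the edge is not moved. By Lemma~\ref{lem:fail},
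\[
o\le dP+C_0x+KdP\le C_0x+\frac{8KP}{Q}\,o=C_0x+\frac o2 .
\]
Hence $o\le Cx$, a contradiction.
\end{proof}

If $G$ has an edge, then $k=\lceil(1+\eps)\beta\rceil$ lies in $[K]$ and has $x_k=0$, so $o_k=0$. An update makes at most $K(C+2)Q$ calls to $\Try$. We have proved the following.

\begin{theorem}\label{thm:bounded}
Let $0<\eps\le1$, and suppose that a dynamic loopless multigraph always satisfies $(1+\eps)\beta\le K$. In either mode, there is a deterministic algorithm with worst-case update time $\poly(K,\eps^{-1},\log n)$ that keeps all indices at most $\lceil(1+\eps)\beta\rceil$, where $\beta$ refers to the current graph.
\end{theorem}

\subsection{Large arboricity}\label{sec:large}

To remove the dependence on $K$, we split a simple graph into sparse blocks. We use the following result.

\begin{theorem}[Chekuri et al.~\cite{Chekuri}]\label{thm:chekuri}
For $0<\delta<1$, there is a deterministic fully-dynamic algorithm that explicitly maintains an orientation of a simple graph with maximum out-degree at most $(1+\delta)\alpha+2$, where $\alpha$ is the current arboricity, in worst-case update time $O(\delta^{-6}\log^3n\log(2+\alpha))$.
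\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eps/8$, $w=\lceil6/\delta\rceil$ and $K=\lceil(1+\delta)(w+\frac12)\rceil$. Maintain an auxiliary orientation by Theorem~\ref{thm:chekuri}, and let $\Delta$ be its maximum out-degree. By \eqref{eq:half} we have $\alpha\le\rho+2$, so $\Delta\le(1+\delta)\rho+6$.

As in~\cite{HNW}, number the out-edges of each vertex consecutively from $1$; when an out-edge disappears, the last one takes its number. For $j\ge1$, \emph{block} $j$ consists of the edges with numbers in $\{(j-1)w+1,\dots,jw\}$. Each insertion, deletion or reversal in the auxiliary orientation causes $O(1)$ updates to the blocks.

A block with auxiliary out-degree at most $d$ has maximum density at most $d$. By \eqref{eq:half}, it has $\beta\le d+\frac12$ in both modes. Since always $d\le w$, we can run Theorem~\ref{thm:bounded} on each block, with parameters $\delta$ and $K$. Index $i$ in block $j$ is used as index $(j-1)K+i$ in $G$. As $K=O(1/\eps)$, the worst-case update time is $\poly(\log n,\eps^{-1})$.

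If $\Delta\le w$, then $G$ is a single block, and all indices are at most $\lceil(1+\delta)\beta\rceil$. Suppose $\Delta>w$. There are $q=\lceil\Delta/w\rceil\le2\Delta/w$ blocks, and the last one has auxiliary out-degree $d=\Delta-(q-1)w$. It uses indices up to $\lceil(1+\delta)(d+\frac12)\rceil\le(1+\delta)d+2$, and similarly $K\le(1+\delta)w+2$. So the largest index in $G$ is at most
\[
(1+\delta)\Delta+2q\le(1+2\delta)\Delta .
\]
From $\Delta>6/\delta$ we get $(1-\delta)\Delta\le\Delta-6\le(1+\delta)\rho$. The largest index is thus at most
\[
\frac{(1+2\delta)(1+\delta)}{1-\delta}\,\rho\le(1+\eps)\rho\le(1+\eps)\beta .
\]
Forest mode gives part~1 of the theorem. Orientation mode gives part~2, since the out-edges of a vertex have distinct indices.
\end{proof}

\subsection{Conclusion}

Theorem~\ref{thm:main} and the lower bounds of the next section determine how many forests can be maintained explicitly in polylogarithmic time when $\alpha$ is polylogarithmic. They do not determine the update time: the lower bound is linear in $\eps^{-1}$, and the upper bound is a polynomial of large degree. It would be interesting to obtain the time of Theorem~\ref{thm:amortised} in the worst case. We also leave open whether the dependence on $K$ in Theorem~\ref{thm:bounded} can be removed for multigraphs.

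\section{Lower Bounds}\label{sec:lower}

Forcing many edges to change direction does not by itself force them to change forest, because a tree can be rerooted for free. We therefore force three different orientations of a honeycomb, chosen so that no single partition into few forests fits all three.

\begin{lemma}\label{lem:lower}
Let $a\ge1$, $h\ge0$ and $\lambda\ge480$ be integers with $96h(\lambda+1)\le a$. There are arbitrarily long update sequences on a simple graph with $a(\lambda+1)^2+2a$ vertices and arboricity always at most $2a$, on which maintaining at most $2a+h$ non-empty forests requires $\Omega(\lambda)$ moves per update on average. The same holds for maintaining out-degree at most $2a+h$.
\end{lemma}
\begin{proof}
Call a triple of non-negative integers \emph{white} if its sum is $\lambda-1$, and \emph{black} if its sum is $\lambda$. Replace each such triple by a group of $a$ vertices, of the same colour. This gives $a(\lambda+1)^2$ \emph{core} vertices, of which $a\lambda(\lambda+1)/2$ are white. Let $u_1,u_2,u_3$ be the unit vectors. For each white $p$ and each $j\in[3]$, join the groups of $p$ and $p+u_j$ completely by \emph{core edges of type $j$}. Add two sets $U,U'$ of $a$ \emph{hubs} each, and join every black vertex to all of $U$. The graph $G_j$ is obtained by also joining $U'$ completely to the groups of the black triples $q$ with $q_j=0$.

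Let $O_j$ be the following orientation of $G_j$. Core edges of type $j$ go from black to white, the other core edges go from white to black, and the remaining edges go into the hubs. Every core vertex has out-degree exactly $2a$. Define $\omega=2(\lambda-q_j)$ on the group of a black triple $q$, $\omega=2(\lambda-p_j)-1$ on the group of a white triple $p$, and $\omega=2\lambda$ on the hubs. Then $0\le\omega\le2\lambda$. Along $O_j$, the function $\omega$ increases by exactly one on each core edge, and does not decrease on the other edges. The hubs are sinks, so $O_j$ is acyclic. Giving the out-edges of each vertex distinct indices now partitions $G_j$ into $2a$ forests.

The update sequence builds $G_1$ and then cycles through $G_1,G_2,G_3,G_1,\dots$, doing the deletions of each transition before its insertions. Every graph in the sequence is a subgraph of some $G_j$, so the arboricity is at most $2a$. One cycle takes $6a^2(\lambda+1)$ updates.

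Let $O'_j$ be any orientation of $G_j$ with out-degree at most $2a+h$, and say that a core edge is \emph{reversed} if it has different directions in $O_j$ and $O_j'$. Reversing an edge $y\to z$ adds $\omega(z)-\omega(y)$ to $\sum_v\omega(v)d^+(v)$. So the number of reversed edges is at most
\begin{equation}\label{eq:rev}
\sum_v\omega(v)\bigl(d^+_{O'_j}(v)-d^+_{O_j}(v)\bigr)\le2\lambda\bigl(ha(\lambda+1)^2+2a(2a+h)\bigr)\le\frac{a^2\lambda(\lambda+1)}{24}.
\end{equation}
Here we used that $ha(\lambda+1)^2$ and $2a(2a+h)\le5a^2$ are both at most $a^2(\lambda+1)/96$. The orientations $O_1$ and $O_2$ disagree on $a^2\lambda(\lambda+1)$ core edges. So any algorithm for orientations makes $\Omega(a^2\lambda^2)$ moves per cycle, as claimed.

Now consider the partitions that an algorithm for forests holds for $G_1,G_2,G_3$ in one cycle. Obtain $O'_j$ by rooting all trees of the $j$-th partition and directing the edges towards the roots. Then $O'_j$ has out-degree at most $2a+h$, and the out-edges of a vertex lie in distinct forests. Call a core edge \emph{quiet} if it lies in the same forest in all three partitions and is reversed in none of $O'_1,O'_2,O'_3$.

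Take two quiet edges at a white vertex, and choose $j$ different from both of their types. Both edges leave the vertex in $O_j$, hence also in $O'_j$, so they lie in different forests. Thus at most $2a+h$ of the $3a$ edges at a white vertex are quiet, and at least $a-h\ge a/2$ are not. In total, at least $a^2\lambda(\lambda+1)/4$ core edges are not quiet. By \eqref{eq:rev}, at most $a^2\lambda(\lambda+1)/8$ edges are reversed in some $O'_j$. So at least $a^2\lambda(\lambda+1)/8$ edges change forest during the cycle, which is $\lambda/48$ per update.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:lower}, adding isolated vertices as needed. For part~1, take $a=1$, $h=0$ and $\lambda=\lfloor\sqrt{n-2}\rfloor-1$. For part~2, take $a=\lfloor1/(2\eps)\rfloor$, $h=1$ and $\lambda=\lfloor a/96\rfloor-1$. Then the construction has at most $\eps^{-3}$ vertices, and $\alpha\le2a\le1/\eps$ gives $\lceil(1+\eps)\alpha\rceil\le2a+1$.
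\end{proof}

\section{Dynamic Colouring}\label{sec:colour}

In an implicit colouring, the colour of a vertex is computed when it is queried, and all answers given between two updates must belong to one proper colouring. We use the product colouring of Henzinger, Neumann and Wiese~\cite{HNW}.

\begin{proof}[Proof of Corollary~\ref{cor:colour}]
Run Theorem~\ref{thm:main} with $\eps=1/\lceil\log_2n\rceil$. Keep every forest in top trees, and regard the vertex with the smallest identifier in each tree as its root. Let $\ell$ be the largest index in use.

Suppose $\ell\le\lceil\log_2n\rceil$. Then $\ell\le\alpha+1$, by Theorem~\ref{thm:main} if $\alpha\le1/\eps$, and trivially otherwise. Colour a vertex by the vector of parities of its distances to the root in $F_1,\dots,F_\ell$. This colouring is proper, uses at most $2^{\alpha+1}$ colours, and can be queried in $O(\ell\log n)$ time.

Suppose instead that $\ell>\lceil\log_2n\rceil$. Then $\alpha+1\ge\log_2n$, because either $\alpha>1/\eps$ or $\ell\le\alpha+1$. So $n\le2^{\alpha+1}$, and we colour each vertex by its identifier.
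\end{proof}

\end{document}
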